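\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Char}{\mathrm{ch}\,}
\newcommand{\hth}{\mathrm{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tp}{\otimes}
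\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\zt}{\zeta}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Vector bundles on quantum conjugacy classes\\ of arbitrary simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex algebraic group of any type, $\g$ its Lie algebra, and $q$ not a root of unity.
Mudrov attached a category $\O_q(t)$ of $U_q(\g)$-modules to each point $t$ of a maximal torus and proved it semi-simple for classical $\g$, outside a set of $q$ that is not fully specified.
For every $\g$ and $t$, we find the exact set of $q$ at which $\O_q(t)$ is semi-simple. If $t$ has finite order, no $q$ is excluded.
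We also prove Mudrov's conjecture on the classical limit of Shapovalov elements.
It follows that the equivariant vector bundles on the class of $t$ have a flat quantization over the whole set of semi-simplicity.
The quantized coordinate ring is the quotient of the reflection equation algebra by an ideal that depends only on the class.
\end{abstract}

{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}
\tableofcontents

\section{Introduction}
The subject of this paper is the quantization of a semi-simple conjugacy class $O$ of a simple complex group $G$, together with its equivariant vector bundles.
We work in the framework of Mudrov \cite{M1}. We extend his main theorem from the four classical series to all simple groups, and we replace his sufficient condition on the deformation parameter with a necessary and sufficient one.

Let $t\in O$ be a point of the maximal torus $T$, and let $\k\subset\g$ be its centralizer.
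If $\k$ is a standard Levi subalgebra, then $U_q(\k)$ is a subalgebra of $U_q(\g)$ and $O$ can be quantized by parabolic induction \cite{DM,EEM}.
In general no such subalgebra is available. The substitutes for induced modules used in \cite{M1} are quotients $M_{\la,\xi}$ of Verma modules by Shapovalov elements attached to the simple roots of $\k$.
They are labelled by the irreducible $\k$-modules $X_\xi$.
The submodules of $V\tp M_{\la,0}$, with $V$ finite dimensional, form a category $\O_q(t)$.

The main theorem of \cite{M1} says that, for classical $\g$, the category $\O_q(t)$ is semi-simple once two sets of $q$ are removed.
The first consists of those $q$ for which some $\al(t)\neq1$ is an integer power of $q_\al=q^{(\al,\al)/2}$, where $\al$ is a root. The second is finite but not determined.
The proof needs the Shapovalov elements to tend to powers of root vectors of $\k$ as $q\to1$.
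That property is checked there type by type, with the help of explicit formulas (see also \cite{M3}), and is conjectured for all $\g$.
Semi-simplicity for all $q$ was known in particular non-Levi examples, such as the quaternionic projective plane \cite{JM}.
For standard Levi $\k$ in any type, Hoshino \cite{Ho} has characterized the semi-simplicity of parabolic categories.
Coordinate rings of classes were quantized case by case for classical groups, see e.g.\ \cite{M2,M4,AM}, and for $G_2$ in \cite{BMO}.

We prove that, for every $\g$, every $t$, and every $q$ not a root of unity, $\O_q(t)$ is semi-simple if and only if
\begin{equation}
\al(t)\,q_\al^{(2\kappa,\al^\vee)}\notin q_\al^{2\Z}\qquad\text{for all roots $\al$ with $\al(t)\ne1$},
\label{criterion}
\end{equation}
where $2\kappa$ is the sum of the positive roots of $\k$ (Theorem \ref{main}).
In that case the $M_{\la,\xi}$ are its simple objects, and they obey the fusion rules of $\k$.
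So the undetermined finite set of \cite{M1} is empty, and among the powers of $q_\al$ only those of one parity are exceptional.
We also prove the conjecture on Shapovalov elements (Theorem \ref{quantizable}).

These results give a quantization of all equivariant vector bundles on $O$ that is flat over the ring of functions regular at $q=1$ and at every $q$ satisfying (\ref{criterion}) (Theorem \ref{bundles}).
At each such $q$, the quantized coordinate ring is a quotient of the reflection equation algebra (Theorem \ref{quotient}).
Neither this quotient nor the module category $\O_q(t)$ depends on the choice of $t\in O\cap T$ (Theorems \ref{point} and \ref{quotient}). For coordinate rings, this independence was expected in \cite{M1}.

Our proofs use neither extremal projectors nor the classification of root systems.
For the classical limit we let the double braiding act on a highest weight module. At $q=1$ it cuts out the $\k$-module $X_\xi$, and the limit of every extremal vector is forced to lie there.

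The other tools are adapted from earlier work.
Complete reducibility is obtained from Jantzen's translation functors \cite{J1}. The Lie algebra version of Proposition \ref{character} is classical \cite{J1,GJ}, and for indeterminate $q$ the blocks of the quantum category $\O$ were described by Futorny and Liu \cite{FL}.
To move the point $t$ we use the twisted localization of Mathieu \cite{Mat}, studied for quantum groups by Pedersen \cite{P}.
Surjectivity from the reflection equation algebra is a case of Kostant's problem, whose relation to quantization was explored in \cite{KST}. We treat it by the determinant method of \cite{PRV,JL}.
Since we need these tools at every complex $q$ that is not a root of unity, we include their proofs.

\section{Preliminaries}
Unless stated otherwise, the ground field is $\C$ and $q\in\C^\times$ is not a root of unity.

\subsection{The quantum group and its modules}
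Let $\g=\g_-\oplus\h\oplus\g_+$ be a simple complex Lie algebra, $G$ its simply connected group, and $T\subset G$ the maximal torus with Lie algebra $\h$.
We write $\Rm\supset\Rm^+\supset\Pi$ for the roots, positive roots and simple roots, $\W$ for the Weyl group, $\ve$ for its sign character, and $\La\supset\La^+$ for the integral and dominant integral weights.
The half-sum of positive roots is $\rho$, and $\Gamma_+=\Z_+\Pi$.
Short roots have $(\al,\al)=2$, and $\al^\vee=2\al/(\al,\al)$.
Fix an even $d\in\N$ with $d(\La,\La)\subset\Z$. Fractional powers of $q$ are defined by a choice of $v$ with $v^d=q$.

The algebra $U=U_q(\g)$ is generated by $e_\al,f_\al$ for $\al\in\Pi$ and by a copy $\{q^{h_\mu}\}$ of the group $\La$. They satisfy the quantum Serre relations and
$$
q^{h_\mu}e_\al=q^{(\mu,\al)}e_\al q^{h_\mu},\quad q^{h_\mu}f_\al=q^{-(\mu,\al)}f_\al q^{h_\mu},\quad
[e_\al,f_\bt]=\delta_{\al\bt}\frac{q^{h_\al}-q^{-h_\al}}{q_\al-q_\al^{-1}}.
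$$
The $q^{h_\mu}$ are group-like, and
$$
\Delta(e_\al)=e_\al\tp q^{h_\al}+1\tp e_\al,\qquad \Delta(f_\al)=f_\al\tp1+q^{-h_\al}\tp f_\al .
$$
We write $U=U^-U^0U^+$ for the triangular decomposition. The algebras $U^\pm$ have PBW bases and no zero divisors \cite{DCK}.

A weight $\zt$ is a point of the torus $\X=\Hom(\La,\C^\times)$. We denote its values by $q^{(\zt,\mu)}$, write $\X$ additively, and regard $\La$ as a subgroup of $\X$.
All modules are direct sums of their weight spaces $Z[\zt]$.
In \cite{M1} only the $q^{h_\al}$ with $\al\in\Pi$ are used. For modules with weights in a single coset of $\La$, this changes neither submodules nor morphisms.

A non-zero weight vector killed by all $e_\al$ is called extremal.
The Verma module of highest weight $\zt$ is $\tilde M_\zt$, and its irreducible quotient is $L_\zt$. The generator of a highest weight module $Z$ is $1_Z$.

Let $\Fin_q(\g)$ be the category of finite dimensional modules with weights in $\La$. It is semi-simple. Its simple objects $V_\mu$, $\mu\in\La^+$, have the classical characters, and
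$V_\mu\simeq U^-/\sum_{\al\in\Pi} U^-f_\al^{(\mu,\al^\vee)+1}$, see \cite{J2}.

For $\al\in\Rm$ and $m\in\Z$ put
$$
H_{\al,m}=\{\zt\in\X\mid q^{2(\zt+\rho,\al)}=q_\al^{2m}\}.
$$
By De Concini and Kac \cite{DCK}, the determinant of the contravariant form on $\tilde M_\zt[\zt-\bt]$ equals, up to a nowhere vanishing factor,
\begin{equation}
\prod_{\al\in\Rm^+}\prod_{m\geq1}\bigl(q^{2(\zt+\rho,\al)}-q_\al^{2m}\bigr)^{\dim U^-[m\al-\bt]}.
\label{Shap}
\end{equation}
Call a point of $H_{\al,m}$ general if it lies on no $H_{\bt,n}$ with $\bt\ne\pm\al$.
This excludes countably many proper closed subsets from each component of $H_{\al,m}$, so general points are dense.

\begin{lemma}
\label{embedding}
If $\al\in\Rm^+$, $m\geq1$ and $\zt\in H_{\al,m}$, then $\tilde M_\zt$ has a submodule $\tilde M_{\zt-m\al}$.
\end{lemma}
\begin{proof}
For general $\zt$, the form is degenerate in weight $\zt-m\al$ and non-degenerate in the weights $\zt-m\al+\bt$, $\bt\in\Pi$. So its radical contains an extremal vector of weight $\zt-m\al$.
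The existence of such a vector is a closed condition on $\zt$. The vector generates a Verma module because $U^-$ has no zero divisors.
\end{proof}
An element $\phi_{m\al}\in U^-$ that produces this extremal vector is called a Shapovalov element. Our arguments apply to any choice of it.

\subsection{Generalized parabolic Verma modules}
Fix $t\in T$. Its centralizer $K\subset G$ is connected and reductive, and its class $O\simeq G/K$ is closed in $G$ \cite{H2}.
The Lie algebra $\k=\k_-\oplus\h\oplus\k_+$ of $K$ has the root system $\Rm_\k=\{\al\mid\al(t)=1\}$.
Let $\Pi_\k$ be the basis of $\Rm_\k^+=\Rm_\k\cap\Rm^+$, let $\kappa$ be the half-sum of $\Rm^+_\k$, and put $\Rm^+_{\g/\k}=\Rm^+\setminus\Rm_\k$.
The irreducible $K$-modules $X_\xi$ are labelled by
$$
\La^+(t)=\{\xi\in\La\mid(\xi,\al^\vee)\geq0\text{ for all }\al\in\Pi_\k\}.
$$

A base weight for $t$ is a weight $\la$ such that
\begin{equation}
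q^{2(\la+\rho,\mu)}=\mu(t)\,q^{2(\kappa,\mu)},\qquad\mu\in\La.
\label{base}
\end{equation}
Two base weights differ by a character $\La\to\{\pm1\}$, which is the weight of a one-dimensional $U$-module.
For $\xi\in\La^+(t)$ and $\al\in\Pi_\k$ we have $\la+\xi\in H_{\al,m_\al}$, where $m_\al=(\xi,\al^\vee)+1$.

\begin{definition}[\cite{M1}]
The generalized parabolic Verma modules are
$$
M_{\la,\xi}=\tilde M_{\la+\xi}\Big/\sum_{\al\in\Pi_\k}\tilde M_{\la+\xi-m_\al\al},\qquad M_\la=M_{\la,0}.
$$
The category $\O_q(t)$ is the full subcategory of $U$-modules formed by the submodules of $V\tp M_\la$, $V\in\Fin_q(\g)$.
\end{definition}
We call $\O_q(t)$ semi-simple if all its objects are completely reducible.
Let $\Omega_t$ be the set of $q$ that are not roots of unity and satisfy (\ref{criterion}).

\subsection{The reflection equation algebra}
\label{Sec_RE}
The universal R-matrix has the form $\Ru=q^{\sum h_i\tp h_i}\check\Ru$, where $\{h_i\}$ is an orthonormal basis of $\h$ and
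\begin{equation}
\check\Ru=\prod_{\bt\in\Rm^+}\exp_{q_\bt}\bigl((1-q_\bt^{-2})\,e_\bt\tp f_\bt\bigr)
\label{Rmatrix}
\end{equation}
is an ordered product of $q$-exponentials of Lusztig root vectors \cite[\S8.3]{ChP}.
Put $\Q=(\Ru_{21}\Ru)^{-1}$. For $E\in\Fin_q(\g)$ it defines an element of $\End(E)\tp U$, which acts on each $E\tp Z$ by a module automorphism $\Q_{E,Z}$.
If $a\in E[\nu]$ and $u\in Z$ is extremal of weight $\zt$, then $\check\Ru_{21}$ fixes $a\tp u$. Hence
\begin{equation}
\Q_{E,Z}(a\tp u)=q^{-2(\zt,\nu)}\check\Ru^{-1}(a\tp u).
\label{Qextremal}
\end{equation}
The hexagon identities give
\begin{equation}
\Q_{E,V\tp Z}=\Ru_{12}^{-1}\,\Q_{13}\,\Ru_{21}^{-1}.
\label{Qtensor}
\end{equation}

The matrix entries of $\Q$ in all the modules $E$ span a subalgebra $\C_q[G]\subset U$, the reflection equation algebra.
It is an equivariant quantization of $\C[G]$ along the Semenov-Tian-Shansky bracket, see \cite[\S7.4]{Maj} and \cite[\S6]{M2}.
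In the classical limit the entries of $\Ru_{21}\Ru$ become the matrix coefficients of $g\in G$, so those of $\Q$ become the matrix coefficients of $g^{-1}$.

For modules $Z,Z'$, let $\Lc(Z,Z')\subset\Hom(Z,Z')$ be the span of the entries $(\varphi\tp\id)\Phi$ of all morphisms $\Phi\colon Z\to V\tp Z'$, where $V\in\Fin_q(\g)$ and $\varphi\in V^*$.
By adjunction, it is the sum of those submodules of $\Hom(Z,Z')$ that belong to $\Fin_q(\g)$. Its isotypic decomposition is
\begin{equation}
\Lc(Z,Z')=\bigoplus_{\mu\in\La^+}V_\mu^*\tp\Hom_U(Z,V_\mu\tp Z').
\label{isotypic}
\end{equation}

Let $E'$ be the module whose dual is $E$, and let $\mathbf c\in E'\tp E$ be the canonical invariant. Every morphism $\psi\colon E'\tp E\to V$ gives a morphism
\begin{equation}
\Phi_\psi\colon Z\to V\tp Z,\qquad z\mapsto(\psi\tp\id)\Q_{23}(\mathbf c\tp z),
\label{Phipsi}
\end{equation}
which is natural in $Z$. The entries of $\Phi_{\id}$ are those of $\Q_{E,Z}$. So the image of $\C_q[G]$ in $\End(Z)$ lies in $\Lc(Z,Z)$, and it is spanned by the entries of the $\Phi_\psi$ with $V$ irreducible.

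\section{Complete reducibility of tensor products}
In this section we find all weights $\zt$ such that $V\tp L_\zt$ is completely reducible for every $V\in\Fin_q(\g)$.

\subsection{Integral roots and blocks}
Fix a coset $C\subset\X$ of $\La$ and a weight $\zt\in C$.
Let $\Rm_C$ be the set of roots $\al$ such that $\zt\in H_{\al,n}$ for some $n\in\Z$.
This integer $n=n_\al(\zt)$ is unique because $q$ is not a root of unity.
The set $\Rm_C$ does not depend on $\zt\in C$, and $n_\al(\zt+\mu)=n_\al(\zt)+(\mu,\al^\vee)$ for $\mu\in\La$.

Let $\al,\bt\in\Rm_C$. Evaluating $2(\zt+\rho)$ on $s_\al\bt=\bt-(\bt,\al^\vee)\al$, we find
\begin{equation}
s_\al\bt\in\Rm_C,\qquad n_{s_\al\bt}=n_\bt-(\al,\bt^\vee)n_\al .
\label{nrefl}
\end{equation}
So $\Rm_C$ is a root system. Let $\W_C$ be its Weyl group and $\Pi_C$ the basis of $\Rm_C^+=\Rm_C\cap\Rm^+$.

Choose $x_0$ in the real span of $\La$ with $(x_0,\al^\vee)=n_\al(\zt)$ for $\al\in\Pi_C$.
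The coroots transform by the same rule (\ref{nrefl}), so this equality holds for all $\al\in\Rm_C$.
We give the weight $\zt+\mu$ the \emph{label} $x=x_0+\mu$, and write $\tilde M(x)$ and $L(x)$ for the corresponding modules.
The set of labels $x_0+\La$ is $\W_C$-stable. The label of a weight $\zt'\in C$ satisfies $(x,\al^\vee)=n_\al(\zt')$, and then $s_\al x$ is the label of $\zt'-n_\al(\zt')\al$.
We call $x$, and the weight it labels, \emph{regular dominant} if $(x,\al^\vee)>0$ for all $\al\in\Rm_C^+$.

\begin{lemma}
\label{linkage}
If $L(y)$ is a composition factor of $\tilde M(x)$, then $y\in\W_Cx$ and $x-y\in\Z_+\Pi_C$.
An extension of $L(x)$ by $L(y)$ splits unless $y\in\W_Cx$ and $y\neq x$.
\end{lemma}
\begin{proof}
Deform the highest weight by the character $\mu\mapsto\exp\bigl(\epsilon(\rho,\mu)\bigr)$. Every factor of (\ref{Shap}) that vanishes at $\epsilon=0$ has a simple zero there.
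Jantzen's argument \cite[\S\S5.6--5.7]{H1} then gives submodules $M^1\supset M^2\supset\cdots$ of $\tilde M(x)$, with $M^1$ maximal, such that
$$
\sum_{i\geq1}\Char M^i=\sum_{\al\in\Rm_C^+,\ (x,\al^\vee)>0}\Char\tilde M(s_\al x).
$$
The first statement follows by induction on the height of $x-y$.

Let $0\to L(y)\to N\to L(x)\to0$ be non-split. The contravariant duality exchanges $x$ and $y$, so we may assume $y-x\notin\Gamma_+\setminus\{0\}$.
Then a weight vector lifting $1_{L(x)}$ is extremal, and it generates $N$. So $L(y)$ is a factor of the maximal submodule of $\tilde M(x)$.
\end{proof}

Let $\O_C$ be the category of modules of finite length whose factors are among the $L(x)$.
It contains the Verma modules by Lemma \ref{linkage}. It is stable under tensoring with $V\in\Fin_q(\g)$, since $V\tp\tilde M(x)$ has a Verma flag.
By the lemma again, $\O_C$ is a direct sum of blocks indexed by the $\W_C$-orbits of labels.

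The classes $e^x=[\tilde M(x)]$ form a basis of the Grothendieck group of $\O_C$.
Tensoring with $V$ multiplies a class by $\Char V$. Projection to a block keeps the monomials that lie in the corresponding orbit.

\subsection{Regular dominant weights}
\begin{propn}
\label{character}
If $x$ is regular dominant, then
$$
L(x)=\tilde M(x)\Big/\sum_{\al\in\Pi_C}\tilde M(s_\al x),\qquad [L(x)]=\sum_{w\in\W_C}\ve(w)e^{wx}.
$$
\end{propn}
\begin{proof}
Let $N$ be any non-zero quotient of $\tilde M(x)/\sum_\al\tilde M(s_\al x)$.
By Lemma \ref{linkage}, $[N]=\sum_{w\in\W_C}c_we^{wx}$ with $c_1=1$.
It suffices to show that $c_w=\ve(w)$, because then all such $N$, including $L(x)$, have the same character.

Fix $\al\in\Pi_C$. There is a label $y$ with $(y,\al^\vee)=0$ and $(y,\bt^\vee)>0$ for the other $\bt\in\Pi_C$.
Indeed, $\al$ is $\W$-conjugate to a simple root, so $(\La,\al^\vee)=\Z$ and the first condition can be met.
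We then add a large element of $\La$ that is orthogonal to $\al$ and positive on $\Pi_C\setminus\{\al\}$.
The stabilizer of $y$ in $\W_C$ is $\{1,s_\al\}$.

Let $V\in\Fin_q(\g)$ be irreducible with extreme weight $y-x$. Let $F$ be the exact functor that tensors with $V$ and projects to the block of $y$.
Every weight $\nu$ of $V$ satisfies $|\nu|\leq|y-x|$. On the other hand, if $w\in\W_C$ and $wy\neq y$, then $y-wy$ is a non-zero element of $\Z_+\Pi_C$, and
$$
|wy-x|^2-|y-x|^2=2(x,y-wy)>0 .
$$
Thus $x+\nu\in\W_Cy$ only for $\nu=y-x$. Since $\Char V$ is $\W$-invariant, $F$ sends $e^{wx}$ to $e^{wy}$ for all $w\in\W_C$.

In particular, $F$ sends the class of $\tilde M(x)/\tilde M(s_\al x)$ to $e^y-e^{s_\al y}=0$. So $F$ kills this module and its quotient $N$.
Hence $\sum_wc_we^{wy}=0$, which means $c_{ws_\al}=-c_w$ for all $w$. As $\al\in\Pi_C$ was arbitrary, $c_w=\ve(w)$.
\end{proof}

\begin{thm}
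\label{tensor}
The module $V\tp L(x)$ is completely reducible for all $V\in\Fin_q(\g)$ if and only if $x$ is regular dominant.
In that case its summands are modules $L(y)$ with $y$ regular dominant, and the multiplicity of such an $L(y)$ is
\begin{equation}
\sum_{w\in\W_C}\ve(w)\dim V[y-wx].
\label{mult}
\end{equation}
\end{thm}
\begin{proof}
Let $x$ be regular dominant. The class $\Char V\cdot[L(x)]$ is $\W_C$-anti-invariant.
So it is a combination of the alternating sums $\sum_w\ve(w)e^{wy}=[L(y)]$ with $y$ regular dominant, and the coefficient of $[L(y)]$ is that of $e^y$, namely (\ref{mult}).
These $L(y)$ are therefore the composition factors of $V\tp L(x)$.
An orbit contains at most one regular dominant label, so by Lemma \ref{linkage} all extensions between them split.

Conversely, suppose that all $V\tp L(x)$ are completely reducible. Take $n$ so large that $y=x+n\rho$ is regular dominant, and put $V=V_{n\rho}$.
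The product of the highest vectors generates a submodule $L(y)\subset V\tp L(x)$.
By adjunction there is a non-zero morphism $V^*\tp L(y)\to L(x)$. By the first part, $x$ is regular dominant.
\end{proof}

\section{Classical limit of extremal vectors}
\subsection{Integral forms}
\label{Sec_forms}
We now let $v=q^{1/d}$ vary. Put $\Sigma=\{1\}\cup\{v_0\mid v_0^d\in\Omega_t\}$, and let $\A\subset\F=\C(v)$ be the ring of rational functions regular on $\Sigma$.
It is a principal ideal domain whose maximal ideals correspond to the points of $\Sigma$.
The elements $v$, $(q_\al-q_\al^{-1})/(v-1)$ and all non-zero quantum integers are units of $\A$.
The fiber of an $\A$-module $N$ at $v_0\in\Sigma$ is $N/(v-v_0)N$. A bar denotes the fiber at $1$.

Let $U_\A$ and $U^\pm_\A$ be the $\A$-subalgebras of the quantum group over $\F$ generated by the standard generators.
The algebras $U_\A^\pm$ contain all divided powers. They are free over $\A$ with PBW bases, and their fibers at $1$ are $U(\g_\pm)$ \cite{L}.
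By (\ref{Rmatrix}), weight component by weight component,
\begin{equation}
\check\Ru^{\pm1}\in1\tp1+(v-1)\,U_\A^+\tp U_\A^- .
\label{Rlimit}
\end{equation}

Finite dimensional modules are taken with a $U_\A$-stable graded lattice $V_\A$. Every such lattice is a direct sum of the standard lattices $U^-_\A1_{V_\mu}$.
Indeed, its vectors of weight $\mu$ killed by all $e_\al$ form a direct summand $P_\mu$ of the $\A$-module $V_\A$. The map $\bigoplus_\mu P_\mu\tp U^-_\A1_{V_\mu}\to V_\A$ is bijective on every fiber, because the fibers are completely reducible with the same character.

A weight $\zt\colon\La\to\A^\times$ is said to \emph{lie over} $t$ if $q^{2(\zt,\mu)}$ takes the value $\mu(t)$ at $v=1$, for all $\mu\in\La$.
Choose a square root $t^{1/2}\in T$ and define the base weight over $\A$ by
$$
q^{(\la,\mu)}=\mu(t^{1/2})\,q^{(\kappa-\rho,\mu)} .
$$
Then $\la+\xi$ lies over $t$ for every $\xi\in\La$. The same holds for any rational $\xi$ if $d$ is chosen sufficiently divisible.

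Let $Z$ be a module over $\F$ whose highest weight lies over $t$, and put $Z_\A=U^-_\A1_Z$.
The lattice $V_\A\tp Z_\A$ is stable under $U_\A^-$, the $q^{h_\mu}$ and the $(v-1)e_\al$. So its fibers at $v_0\ne1$ are $U_q(\g)$-modules.
Its fiber at $1$ is the usual tensor product $\bar V\tp\bar Z$ of $\g_-$-modules, because the Cartan factor of $\Delta(f_\al)$ acts on $V$.

\subsection{Limits of Shapovalov elements}
From now on in this section, $f_\bt\in\g_-$ denotes a classical root vector when it acts on a fiber at $1$. For a $\k_-$-module $X$ we write $\Ind X=U(\g_-)\tp_{U(\k_-)}X$.

\begin{propn}
\label{key}
Let $Z$ be a highest weight module over $\F$ whose highest weight lies over $t$. Put $X=U(\k_-)\bar1_Z$, and suppose that the natural map $\Ind X\to\bar Z$ is bijective.
Then every extremal vector $u\in V_\A\tp Z_\A$ satisfies $\bar u\in\bar V\tp X$.
\end{propn}
\begin{proof}
Take a non-trivial irreducible finite dimensional module $E$, so that $\g$ acts faithfully on $\bar E$.
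The lattice $E_\A\tp Z_\A$ is generated over $U_\A^-$ by $E_\A\tp1_Z$, as one sees by induction on height from the formula for $\Delta(f_\al)$.
By (\ref{Qextremal}) and (\ref{Rlimit}), $\Q_{E,Z}$ therefore preserves this lattice. Its fiber $\bar\Q$ commutes with $\g_-$, and $\bar\Q(a\tp\bar1_Z)=t^{-1}a\tp\bar1_Z$.

Define $\tau\colon\bar Z\to\End(\bar E)\tp\bar Z$ by $\tau(z)a=\bar\Q(a\tp z)$. Then
\begin{equation}
\tau(\bar1_Z)=t^{-1}\tp\bar1_Z,\qquad\tau(yz)=(\ad_y\tp1+1\tp y)\tau(z)\quad\text{for }y\in\g_- .
\label{tau}
\end{equation}
We claim that
\begin{equation}
X=\{z\in\bar Z\mid\tau(z)=t^{-1}\tp z\}.
\label{fiber}
\end{equation}
The inclusion $\subset$ follows from (\ref{tau}), because $\k_-$ commutes with $t$.

For the converse, let $\bar Z_n$ be the span of the vectors $y_1\cdots y_kx$ with $k\leq n$, $y_i\in\g_-$ and $x\in X$.
By the hypothesis and the PBW theorem, $\bar Z_n/\bar Z_{n-1}=S^n(\g_-/\k_-)\tp X$.
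From (\ref{tau}) we get, modulo $\End(\bar E)\tp\bar Z_{n-2}$,
$$
\tau(y_1\cdots y_nx)-t^{-1}\tp y_1\cdots y_nx\equiv\sum_{i=1}^n[y_i,t^{-1}]\tp y_1\cdots\widehat{y_i}\cdots y_nx .
$$
Moreover, $[f_\bt,t^{-1}]=(1-\bt(t))f_\bt t^{-1}$. So if $z\in\bar Z_n$, $n\geq1$, has the symbol $\sigma\in S^n(\g_-/\k_-)\tp X$, then the symbol of $\tau(z)-t^{-1}\tp z$ in degree $n-1$ is
$$
\sum_{\bt\in\Rm^+_{\g/\k}}\bigl(1-\bt(t)\bigr)f_\bt t^{-1}\tp\frac{\partial\sigma}{\partial f_\bt}.
$$
The operators in the left tensor factor are linearly independent. Thus $\tau(z)=t^{-1}\tp z$ forces all partial derivatives of $\sigma$ to vanish. Then $\sigma=0$ and $z\in\bar Z_{n-1}$.
Descending on $n$, we reach $z\in\bar Z_0=X$. This proves (\ref{fiber}).

Now let $u\in V_\A\tp Z_\A$ be extremal. Its weight lies over $t$, so (\ref{Qextremal}) and (\ref{Rlimit}) give $\Q_{E,V\tp Z}(a\tp u)\equiv t^{-1}a\tp u$ modulo $v-1$.
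The operators $\Ru$ and $\Ru_{21}$ on $E_\A\tp V_\A$ reduce to the identity. Hence (\ref{Qtensor}) yields $\bar\Q_{13}(a\tp\bar u)=t^{-1}a\tp\bar u$ for all $a\in\bar E$.
By (\ref{fiber}), every $\bar Z$-component of $\bar u$ lies in $X$.
\end{proof}

The next theorem proves the conjecture made in \cite[\S4]{M1}. In the terminology of that paper, all points of $T$ are quantizable, for every simple $\g$.
\begin{thm}
\label{quantizable}
Let $\zt$ lie over $t$, let $\al\in\Pi_\k$ and $m\in\N$. Let $\phi_{m\al}$ be a Shapovalov element for $\tilde M_\zt$, scaled to be regular and non-zero at $v=1$.
Then its value at $v=1$ is a non-zero multiple of $f_\al^m$.
\end{thm}
\begin{proof}
After multiplying by a polynomial that does not vanish at $1$, we may assume $\phi_{m\al}\in U^-_\A$.
Proposition \ref{key} applies to $Z=\tilde M_\zt$ and trivial $V$, with $X=U(\k_-)$. So $\bar\phi_{m\al}\in U(\k_-)$.
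Since $\al$ is a simple root of $\k$, the subspace of weight $-m\al$ in $U(\k_-)$ is $\C f_\al^m$.
\end{proof}

\section{Structure of generalized parabolic categories}
In this section $q$ is again a complex number.

\subsection{The criterion of semi-simplicity}
The following is our main result.
\begin{thm}
\label{main}
Let $\g$ be any simple Lie algebra, $t\in T$, $q$ not a root of unity, and $\la$ a base weight for $t$.
The category $\O_q(t)$ is semi-simple if and only if $q\in\Omega_t$. For every $q\in\Omega_t$:
\begin{enumerate}
\item The simple objects of $\O_q(t)$ are exactly the $M_{\la,\xi}$ with $\xi\in\La^+(t)$, and
$$
\Char M_{\la,\xi}=e^\la\,\Char X_\xi\prod_{\al\in\Rm^+_{\g/\k}}(1-e^{-\al})^{-1}.
$$
\item For $V\in\Fin_q(\g)$ with classical counterpart $\bar V$, the multiplicity of $M_{\la,\eta}$ in $V\tp M_{\la,\xi}$ is $\dim\Hom_K(X_\eta,\bar V\tp X_\xi)$.
\end{enumerate}
\end{thm}
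\begin{proof}
Put $C=\la+\La$. By (\ref{base}) we have $\Rm_\k\subset\Rm_C$, with $n_\al(\la)=(\kappa,\al^\vee)$ for $\al\in\Rm_\k$. Condition (\ref{criterion}) says exactly that $\Rm_C=\Rm_\k$.

Suppose $q\in\Omega_t$. We can take $\kappa+\xi$ as the label of $\la+\xi$. It is regular dominant if and only if $\xi\in\La^+(t)$.
Proposition \ref{character} gives $M_{\la,\xi}=L_{\la+\xi}$ and
$$
\Char M_{\la,\xi}=e^\la\sum_{w\in\W_C}\ve(w)e^{w(\kappa+\xi)-\kappa}\prod_{\al\in\Rm^+}(1-e^{-\al})^{-1}.
$$
By the Weyl character formula for $K$, this is the stated character.
By Theorem \ref{tensor}, $V\tp M_{\la,\xi}$ is a direct sum of modules $M_{\la,\eta}$ with multiplicities $\sum_w\ve(w)\dim V[\kappa+\eta-w(\kappa+\xi)]$.
The Weyl formula gives the same multiplicities for $X_\eta$ in $\bar V\tp X_\xi$.
Every $X_\eta$ occurs in some $G$-module, so every $M_{\la,\eta}$ belongs to $\O_q(t)$.

Conversely, suppose that $\O_q(t)$ is semi-simple. A highest weight module is indecomposable, so $M_\la=L_\la$. By Theorem \ref{tensor}, $\la$ is regular dominant.
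Let $\bt\in\Pi_C$ and $n=n_\bt(\la)>0$. By Lemma \ref{embedding}, $L_{\la-n\bt}$ is a factor of the maximal submodule of $\tilde M_\la$, which is $\sum_{\al\in\Pi_\k}\tilde M_{\la-\al}$.
So it is a factor of $\tilde M_{\la-\al}$ for some $\al\in\Pi_\k$, and Lemma \ref{linkage} gives $n\bt-\al\in\Z_+\Pi_C$.
Since $\al\in\Rm_C^+$ and $\bt\in\Pi_C$, this forces $\al=\bt$. Thus $\Pi_C\subset\Rm_\k$ and $\Rm_C=\Rm_\k$.
\end{proof}

\begin{corollary}
If $t$ has finite order, in particular if $\k$ is semi-simple, then $\O_q(t)$ is semi-simple for every $q$ that is not a root of unity.
\end{corollary}
\begin{proof}
A root of unity $\al(t)\neq1$ is not an integer power of $q$. If $\k$ is semi-simple, then $t$ lies in the finite center of $K$.
\end{proof}

\subsection{Change of the initial point}
We now compare the categories attached to different points of one class.

\begin{thm}
\label{point}
Let $t'\in\W t$. Then $\Omega_{t'}=\Omega_t$. For every $q\in\Omega_t$ and every base weight $\la$ for $t$, there are a base weight $\la'$ for $t'$ and an equivalence $\O_q(t)\to\O_q(t')$ of $\Fin_q(\g)$-module categories.
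It sends $M_\la$ to $M_{\la'}$ and preserves annihilators in $U$.
\end{thm}
\begin{proof}
It suffices to treat $t'=s_\al t$ with $\al\in\Pi$. If $\al(t)=1$, then $t'=t$, so we assume $\al\notin\Rm_\k$.
Then $s_\al\Rm^+_\k\subset\Rm^+$. Hence $t'$ has the half-sum $s_\al\kappa$, and $\La^+(t')=s_\al\La^+(t)$ and $\Omega_{t'}=\Omega_t$.
The formula $q^{(\la'+\rho,\mu)}=q^{(\la+\rho,s_\al\mu)}$ defines a base weight for $t'$.
Write $e=e_\al$, $f=f_\al$, $p=q_\al$ and $c=q^{(\la+\rho,\al)}$. Then
\begin{equation}
c^2\notin p^{2\Z},\qquad q^{(\la',\mu)}=c^{-(\mu,\al^\vee)}q^{(\la,\mu)}.
\label{c}
\end{equation}
We repeatedly use the fact that an identity between Laurent polynomials in $b$ holds for all $b\in\C^\times$ once it holds for $b=p^n$, $n\in\N$.

\emph{Step 1: twisting automorphisms.}
Let $l$ and $r$ be the left and right multiplications by $f$. Each generator of $U$ is killed by a product of operators $l-p^jr$ with distinct $j\in\Z$.
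For $f_\bt$ with $\bt\ne\al$ this is the Serre relation. For $e$ one takes $j=0,\pm2$. For the other generators one factor suffices.

It follows that for every $u\in U$ and $k\in\N$ there is an $N$ with $f^Nu\in Uf^k$ and $uf^N\in f^kU$. So the Ore localization $U_f=U[f^{-1}]$ exists.
The same holds with $e$ in place of $f$. Hence the vectors of a module $Y$ that are killed by a power of $e$ form a submodule $\Nil(Y)$.

It also follows that the automorphism $u\mapsto f^{-1}uf$ of $U_f$ is diagonalizable with eigenvalues in $p^\Z$.
For $b\in\C^\times$, let $\Theta_b$ be the automorphism of $U_f$ that acts by $b^j$ on the $p^j$-eigenspace. Then $\Theta_b\Theta_{b'}=\Theta_{bb'}$ and
$$
\Theta_{p^n}(u)=f^{-n}uf^n,\qquad\Theta_b(q^{h_\mu})=b^{-(\mu,\al^\vee)}q^{h_\mu}.
$$
Moreover, $\Theta_b$ fixes $f$ and the $e_\bt$ with $\bt\neq\al$. For a $U_f$-module $Y$, let $Y^b$ be its pull-back along $\Theta_b$.

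\emph{Step 2: tensor products.}
Let $V\in\Fin_q(\g)$. The operator $\Delta(f)$ is invertible on $V\tp Y$, being triangular with respect to the weights of $V$. By the $q$-binomial formula,
$$
(1\tp f^{-n})\Delta(f)^n=\sum_{k\geq0}p^{k(n-k)}\begin{bmatrix}n\\k\end{bmatrix}_pf^kq^{(k-n)h_\al}\tp f^{-k}.
$$
On $V\tp Y$ the sum has a bounded number of terms, and it is the value at $b=p^n$ of a Laurent polynomial $J_{V,Y}(b)$.
This operator is natural in $V$ and $Y$, and it is invertible for every $b$ by triangularity.
For $b=p^n$, the left-hand side shows that it is a morphism $(V\tp Y)^b\to V\tp Y^b$ and that
$$
J_{E\tp V,Y}(b)=\bigl(\id\tp J_{V,Y}(b)\bigr)J_{E,V\tp Y}(b).
$$
Both properties therefore hold for all $b$. So $Y\mapsto Y^b$ is a functor of module categories.

\emph{Step 3: the equivalence.}
Let $\Nc_\la$ be the category of modules with weights in $\la+\La$ on which $e$ is locally nilpotent.
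Consider the subalgebra generated by $e$, $f$ and $U^0$. By (\ref{c}), its Verma modules with highest weights in $\la+\La$ are irreducible. As in Lemma \ref{linkage}, all extensions between them split.
So every $Z\in\Nc_\la$ is free over $\C[f]$ on $Z^e=\ker e$, and its localization is $Z_f=\bigoplus_{k\in\Z}f^kZ^e$.

Put $\{b\}=(b-b^{-1})/(p-p^{-1})$. For $z\in Z^e[\la+\mu]$ we have
\begin{equation}
\Theta_b(e)f^kz=\{bp^k\}\,\{b^{-1}c\,p^{(\mu,\al^\vee)-k}\}\,f^{k-1}z .
\label{sl2}
\end{equation}
Indeed, for $b=p^n$ this is the usual formula for $ef^{k+n}z$.
By (\ref{c}), the coefficient vanishes only at $k=0$ when $b=1$, and only at $k=(\mu,\al^\vee)$ when $b=c$.
Therefore $\Nil(Z_f)=Z$, and
$$
\Sc(Z):=\Nil\bigl((Z_f)^c\bigr)=\bigoplus_\mu\C[f]f^{(\mu,\al^\vee)}Z^e[\la+\mu]
$$
is an object of $\Nc_{\la'}$ with $\Sc(Z)_f=(Z_f)^c$.
The same construction for $\la'$ uses $c^{-1}$, so it is inverse to $\Sc$.

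We have $(V\tp Z)_f=V\tp Z_f$, because $f$ is bijective on $V\tp Z_f$ and locally nilpotent on $V\tp(Z_f/Z)$. Step 2 now gives isomorphisms
$$
\Sc(V\tp Z)_f=(V\tp Z_f)^c\simeq V\tp(Z_f)^c=\bigl(V\tp\Sc(Z)\bigr)_f .
$$
Applying $\Nil$, we see that $\Sc\colon\Nc_\la\to\Nc_{\la'}$ is an equivalence of module categories.

Let $Z=M_{\la,\xi}$. By (\ref{sl2}) and Step 1, the vector $f^{(\xi,\al^\vee)}1_Z\in\Sc(Z)$ is extremal of weight $\la'+s_\al\xi$.
Since $\Sc(Z)$ is irreducible, it is $M_{\la',s_\al\xi}$. So $\Sc$ maps $\O_q(t)$ onto $\O_q(t')$.

\emph{Step 4: annihilators.}
Let $u\in U$ kill $Z$, and let $z\in Z$. Then $\Theta_b(u)z=0$ for $b=p^n$, $n\in\N$, and hence for all $b$.
So $\Theta_c(u)f^kz=f^k\Theta_{cp^k}(u)z=0$, and $u$ kills $\Sc(Z)$. The reverse inclusion follows by symmetry.
\end{proof}
Any other base weight for $t'$ is reached by tensoring on the right with a one-dimensional module, which is again an equivalence of module categories.

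\section{Quantization of equivariant vector bundles}
We return to the ring $\A$ of Section \ref{Sec_forms}.
Theorem \ref{main} also holds over $\F$. Indeed, the Verma modules and finite dimensional modules involved are defined over $\Bbbk(v)$, where $\Bbbk\subset\C$ is the countable field generated by the numbers $\mu(t^{1/2})$.
The field $\Bbbk(v)$ embeds in $\C$ by sending $v$ to a number transcendental over $\Bbbk$, and such a number lies in $\Sigma$.
The existence of extremal vectors and the assertions of the theorem are insensitive to field extension.

\subsection{Specialization of morphisms}
Let $\mathcal M_\xi$ be the lattice in $M_{\la,\xi}$ generated by the highest vector over $U^-_\A$. Its weight spaces are free of finite rank.
Let $H(V;\eta,\xi)$ be the $\A$-module of morphisms $M_{\la,\eta}\to V\tp M_{\la,\xi}$ that send $\mathcal M_\eta$ into $V_\A\tp\mathcal M_\xi$.

\begin{propn}
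\label{special}
Let $\xi,\eta\in\La^+(t)$.
\begin{enumerate}
\item The fibers of $\mathcal M_\xi$ and $H(V;\eta,\xi)$ at $v_0\neq1$ are $M_{\la,\xi}$ and $\Hom_U(M_{\la,\eta},V\tp M_{\la,\xi})$, taken at $v=v_0$.
\item We have $\bar{\mathcal M}_\xi=\Ind X_\xi$. Restriction to $X_\eta$ identifies the fiber of $H(V;\eta,\xi)$ at $1$ with $\Hom_K(X_\eta,\bar V\tp X_\xi)$.
\item The evaluation map $\bigoplus_\eta H(V;\eta,\xi)\tp\mathcal M_\eta\to V_\A\tp\mathcal M_\xi$ is bijective.
\end{enumerate}
\end{propn}
\begin{proof}
Evaluation on the highest vector identifies $H=H(V;\eta,\xi)$ with the intersection of an $\F$-subspace and a weight space of $V_\A\tp\mathcal M_\xi$.
So $H$ is a direct summand of that weight space. It is free of rank $\dim\Hom_K(X_\eta,\bar V\tp X_\xi)$, and each of its fibers embeds in the space of maps between the fibers of the modules.

(1) The fiber of $\mathcal M_\xi$ is a highest weight module. By Theorem \ref{main} it has the character of its irreducible quotient $M_{\la,\xi}$, so the two coincide. The statement on $H$ follows by comparing dimensions.

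(2) By Theorem \ref{quantizable}, the generator of $\bar{\mathcal M}_\xi$ is killed by $f_\al^{(\xi,\al^\vee)+1}$ for all $\al\in\Pi_\k$.
These are the defining relations of $X_\xi$ over $U(\k_-)$. So there is a surjection $\Ind X_\xi\to\bar{\mathcal M}_\xi$, and it is bijective by the character formula.

Let $\Phi\in H$, and let $u$ be the image of the highest vector. Proposition \ref{key} gives $\bar u\in\bar V\tp X_\xi$.
The vector $\bar u$ has weight $\eta$. It is killed by $f_\al^{(\eta,\al^\vee)+1}$ for $\al\in\Pi_\k$, because $\bar\Phi$ commutes with $\g_-$.
In a finite dimensional $\mathfrak{sl}(2)$-module, a vector of weight $n\geq0$ killed by $f^{n+1}$ is also killed by $e$. Hence $\k_+\bar u=0$, and $\bar\Phi$ restricts to a $K$-morphism $X_\eta\to\bar V\tp X_\xi$.
This restriction determines $\bar u$, so we conclude by comparing dimensions.

(3) On each weight space this is a map of free modules of finite rank, so it suffices to check the fibers. At $v_0\neq1$ we use Theorem \ref{main}.
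At $1$ the map is the tensor identity $\Ind(\bar V\tp X_\xi)\simeq\bar V\tp\Ind X_\xi$.
\end{proof}

\subsection{A flat family of projective modules}
Let $\Lc_\A^{\xi,\eta}\subset\Hom_\A(\mathcal M_\eta,\mathcal M_\xi)$ be the span of the entries $(\varphi\tp\id)\Phi$, for all $V$, $\varphi\in V_\A^*$ and $\Phi\in H(V;\eta,\xi)$.
These spaces are closed under composition, since
\begin{equation}
(\varphi'\tp\id)\Phi'\circ(\varphi\tp\id)\Phi=(\varphi\tp\varphi'\tp\id)(\id\tp\Phi')\Phi .
\label{compose}
\end{equation}
In particular, $\C_\A[O]:=\Lc_\A^{0,0}$ is an algebra.

Let $\Gamma^{\xi,\eta}$ be the space of regular maps $F\colon G\to\Hom(X_\eta,X_\xi)$ with $F(gk)=k^{-1}F(g)k$ for $k\in K$.
These are the sections of the equivariant vector bundle on $O$ with fiber $\Hom(X_\eta,X_\xi)$, and $\Gamma^{0,0}=\C[O]$.

\begin{thm}
\label{bundles}
For every simple $\g$, every $t\in T$ and all $\xi,\eta\in\La^+(t)$:
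\begin{enumerate}
\item $\Lc_\A^{\xi,\eta}$ is a $U_\A$-module, free over $\A$. Its fiber at $v_0\ne1$ is $\Lc(M_{\la,\eta},M_{\la,\xi})$.
\item Its fiber at $1$ is the $G$-module $\Gamma^{\xi,\eta}$. Composition of operators reduces to pointwise composition of sections.
\item $\Lc_\A^{\xi,0}$ is a finitely generated projective right $\C_\A[O]$-module, and $\Lc_\A^{0,\xi}$ is a finitely generated projective left one.
\end{enumerate}
\end{thm}
\begin{proof}
Every $V_\A$ is a direct sum of standard lattices. Together with (\ref{isotypic}) over $\F$, this gives
\begin{equation}
\Lc_\A^{\xi,\eta}=\bigoplus_{\mu\in\La^+}(V_\mu)_\A^*\tp H(V_\mu;\eta,\xi).
\label{isotypicA}
\end{equation}
Statement (1) now follows from Proposition \ref{special}(1).

Send $(\varphi\tp\id)\Phi$ to the function $g\mapsto(\bar\varphi g\tp\id)\bar\Phi|_{X_\eta}$.
This rule is compatible with decomposing $V_\A$ into standard lattices, so it is well defined by (\ref{isotypicA}).
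By Proposition \ref{special}(2) and the Peter--Weyl theorem, it induces an equivariant isomorphism from the fiber at $1$ onto $\Gamma^{\xi,\eta}$.
It is multiplicative by (\ref{compose}). This proves (2).

Choose $V$ with $X_\xi\subset\bar V$. By Proposition \ref{special}(3), there are morphisms $\iota\colon\mathcal M_\xi\to V_\A\tp\mathcal M_0$ and $\pi\colon V_\A\tp\mathcal M_0\to\mathcal M_\xi$ with $\pi\iota=\id$.
Take dual bases $\{b_j\}$ of $V_\A$ and $\{b^j\}$ of $V_\A^*$. Put $\iota_j=(b^j\tp\id)\iota$ and $\pi_j=\pi(b_j\tp\,\cdot\,)$.
Then $\iota_j\in\Lc_\A^{0,\xi}$. Also $\pi_j\in\Lc_\A^{\xi,0}$, since the $\pi_j$ are the entries of the morphism $z\mapsto(\id\tp\pi)(\mathbf c\tp z)$, where $\mathbf c\in V'\tp V$.
We have $\sum_j\pi_j\iota_j=\id$. Therefore
$$
a=\sum_j\pi_j(\iota_ja)\quad\text{for }a\in\Lc_\A^{\xi,0},\qquad a'=\sum_j(a'\pi_j)\iota_j\quad\text{for }a'\in\Lc_\A^{0,\xi},
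$$
with $\iota_ja$ and $a'\pi_j$ in $\C_\A[O]$. The dual basis lemma gives (3).
\end{proof}

\subsection{The quantum class as a subvariety}
Let $\C_\A[G]$ be the form of the reflection equation algebra spanned over $\A$ by the entries of $\Q$ in the lattices $E_\A$.

\begin{thm}
\label{quotient}
For every simple $\g$ and every $t\in T$:
\begin{enumerate}
\item For all $q\in\Omega_t$, the homomorphism $\C_q[G]\to\Lc(M_\la,M_\la)$ is surjective. Its kernel depends only on the class $O$, and not on $t\in O\cap T$ or $\la$.
\item The homomorphism $\C_\A[G]\to\C_\A[O]$ is surjective, and its fiber at $1$ is the restriction of functions from $G$ to $O$.
Thus $\C_\A[O]$ quantizes the restriction of the Semenov-Tian-Shansky bracket to $O$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The weight $\la$ is regular dominant and $M_\la=L_\la$. So surjectivity follows from Proposition \ref{Kostant} below.
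If $Y$ is a one-dimensional module, then $\Q_{E,Y}=\id$ by (\ref{Qextremal}), and $\Q_{E,M_\la\tp Y}=\Q_{E,M_\la}$ by (\ref{Qtensor}).
Hence the kernel does not depend on $\la$. By Theorem \ref{point}, it does not depend on the point of $O\cap T=\W t$.

(2) We saw in the proof of Proposition \ref{key} that $\Q$ preserves $E_\A\tp\mathcal M_0$. So the morphism $\Phi_\id$ of (\ref{Phipsi}) belongs to $H(E'\tp E;0,0)$, and the homomorphism is well defined.
The fiber of $\Phi_\id$ at $1$ is the $K$-invariant vector $(1\tp t^{-1})\mathbf c$, and
$$
(g\tp g)(1\tp t^{-1})\mathbf c=(1\tp gt^{-1}g^{-1})\mathbf c .
$$
So the entries of $\Q$ reduce to the matrix coefficients of $(gtg^{-1})^{-1}$. This means that the fiber at $1$ is the restriction map, which is surjective because $O$ is closed.

The other fibers are surjective by (1). The image is spanned by the entries of the $\Phi_\psi$ with $V$ irreducible, so it respects the decomposition (\ref{isotypicA}).
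The cokernel is therefore a direct sum of finitely generated $\A$-modules, all of whose fibers vanish. Hence it is zero.
\end{proof}

\appendix
\section{Locally finite endomorphisms}
Here we prove the surjectivity statement used in Theorem \ref{quotient}.
For indeterminate $q$, the determinant formula below and its consequence for Verma modules are due to Joseph and Letzter \cite{JL}; see also \cite{VY}.
We give a direct argument valid for every $q$ that is not a root of unity. It uses the vector-valued traces of \cite{EK} and, as in \cite{B}, the canonical basis.

Fix an irreducible $V\in\Fin_q(\g)$ and put $r=\dim V[0]$.
Let $Z$ be a module of highest weight $\zt$. For a morphism $\Phi\colon Z\to V\tp Z$, let $\langle\Phi\rangle\in V[0]$ be the coefficient of $1_Z$ in $\Phi(1_Z)$.
Write $\mathbf c=\sum_\nu\mathbf c_\nu$ with $\mathbf c_\nu\in E'\tp E[\nu]$. By (\ref{Qextremal}),
\begin{equation}
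\langle\Phi_\psi\rangle=F_\psi(\zt):=\sum_\nu\chi^\nu(\zt)\,\psi(\mathbf c_\nu),\qquad\text{where }\chi^\nu(\zt)=q^{-2(\zt,\nu)}.
\label{trace}
\end{equation}
This depends on $Z$ only through $\zt$.

\begin{lemma}
\label{PRVdet}
There are morphisms $\psi_1,\dots,\psi_r$ such that the vectors $F_{\psi_j}(\zt)$ form a basis of $V[0]$ whenever $\tilde M_\zt$ is irreducible.
\end{lemma}
\begin{proof}
The canonical basis specializes to a basis of $U^-$ in which each of the subspaces $f_\al^nU^-$ and $U^-f_\al^n$ is spanned by a subset \cite[Theorem 14.3.2]{L}.
So $V$ has a weight basis in which each $f_\al^nV$ is spanned by a subset.
In the dual basis with respect to the contravariant form, each $\ker e_\al^n$ is spanned by a subset. Let $b_1,\dots,b_r$ be the vectors of weight zero in this dual basis.

Define $\mu_j\in\La^+$ by $(\mu_j,\al^\vee)=\max\{n\mid e_\al^nb_j\neq0\}$ for $\al\in\Pi$.
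For $m\geq1$, the number of $j$ with $(\mu_j,\al^\vee)\geq m$ is the rank of $e_\al^m$ on $V[0]$, which is $\dim V[m\al]$.
Put $N_\al=\sum_{m\geq1}\dim V[m\al]$ for $\al\in\Rm$, and $\sigma=\sum_j\mu_j$. Then $(\sigma,\al^\vee)=N_\al$ for $\al\in\Pi$.
The function $N_\al$ is $\W$-invariant, and a simple reflection $s_\al$ permutes $\Rm^+\setminus\{\al\}$. Hence
\begin{equation}
2\sigma=\sum_{\al\in\Rm^+}N_\al\,\al .
\label{sigma}
\end{equation}

Take $E=V_{\mu_j}$. The vector $\mathbf c_{\mu_j}$ is the product of the lowest vector of $E'$ and the highest vector of $E$.
It generates $E'\tp E$, and the defining relations say that it has weight zero and is killed by $e_\al^n$ and $f_\al^n$ for $n=(\mu_j,\al^\vee)+1$, $\al\in\Pi$; cf.\ \cite[\S23.3]{L}.
This follows from the presentations of $E$ and $E'$, since the product of a lowest and a highest weight Verma module is induced from $U^0$.
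The vector $b_j$ satisfies these relations. So there is a morphism $\psi_j\colon E'\tp E\to V$ with $\psi_j(\mathbf c_{\mu_j})=b_j$.

Let $D\in\C[\X]$ be the determinant of $F_{\psi_1},\dots,F_{\psi_r}$ in the basis $\{b_j\}$. Grade $\C[\X]$ so that $\chi^\nu$ has degree $\hth(\nu)$, the height of $\nu$.
By (\ref{trace}), the top term of $D$ is $\chi^\sigma$, and all its terms have degree at least $-\hth(\sigma)$.

Let $\zt$ be a general point of $H_{\al,m}$, where $\al\in\Rm^+$ and $m\geq1$. It is regular dominant with integral roots $\pm\al$. By Theorem \ref{tensor},
$$
\dim\Hom_U(L_\zt,V\tp L_\zt)=r-\dim V[m\al].
$$
Applying (\ref{trace}) to $Z=L_\zt$, we see that the matrix of the $F_{\psi_j}(\zt)$ has corank at least $\dim V[m\al]$.
So $D$ vanishes to at least that order along every component of $H_{\al,m}$. It is therefore divisible by
$$
P=\prod_{\al\in\Rm^+}\prod_{m\geq1}\bigl(\chi^\al-q^{2(\rho,\al)}q_\al^{-2m}\bigr)^{\dim V[m\al]},
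$$
because the binomials here are square-free and pairwise coprime.

By (\ref{sigma}), the top term of $P$ is $\chi^{2\sigma}$, and its bottom term is a non-zero constant.
Comparing top and bottom degrees shows that $D/P$ is homogeneous, and so $D=\chi^{-\sigma}P$.
If $\tilde M_\zt$ is irreducible, then $P(\zt)\neq0$ by Lemma \ref{embedding}.
\end{proof}

\begin{propn}
\label{Kostant}
If $\zt$ is regular dominant, then $\C_q[G]\to\Lc(L_\zt,L_\zt)$ is surjective.
\end{propn}
\begin{proof}
By (\ref{isotypic}), it suffices to show that the $\Phi_\psi$ span $\Hom_U(L_\zt,V\tp L_\zt)$ for each irreducible $V$.

The module $\tilde M_\zt$ has finite length, so it has an irreducible submodule. This submodule is generated by an extremal vector, so it is a Verma module.
By Lemma \ref{PRVdet}, the morphisms $\Phi_{\psi_1},\dots,\Phi_{\psi_r}$ are linearly independent on it. By naturality they are linearly independent on $\tilde M_\zt$.

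Let $x$ be the label of $\zt$. All weights in the block of $x$ lie in $\zt-\Gamma_+$.
So the functor $\Hom_U(\tilde M_\zt,-)$ on $\O_C$ is projection to this block followed by taking the weight space of $\zt$.
It is exact, and the dimension of its value on $Z$ is the coefficient of $e^x$ in $[Z]$.
For $Z=V\tp\tilde M_\zt$ this coefficient is $r$. Hence the $\Phi_{\psi_j}$ span $\Hom_U(\tilde M_\zt,V\tp\tilde M_\zt)$.

By exactness, every morphism $L_\zt\to V\tp L_\zt$ lifts to a morphism $\tilde M_\zt\to V\tp\tilde M_\zt$. By naturality it is therefore a combination of the $\Phi_{\psi_j}$.
\end{proof}

\end{document}
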